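\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{Functional determinants for Sturm-Liouville problems with rough metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formulae of Gel'fand-Yaglom type give the determinant of a Sturm-Liouville
operator when its metric is sufficiently smooth, or else relative to a second
operator with the same metric. We remove both restrictions for systems with a
matrix metric and weight, arbitrary self-adjoint boundary conditions, and any
number of zero or negative modes. The Sobolev regularity of the impedance
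determines how far the zeta function can be continued into the strip
$0<\Re s<1/2$ before a singularity is met. The formula for smooth coefficients,
whose prefactor is found explicitly, holds if and only if the impedance has half
a derivative in a precise limiting sense. For coefficients with one-sided
limits, and so for all continuous ones, the correction to that formula is found
exactly. It accounts for both jumps and quadratic variation. It vanishes for
H\"older exponents above $1/2$, whereas at exponent $1/2$ it may be non-zero, or
the determinant may fail to exist.
\end{abstract}

\newpage

\section{Introduction}
\label{intro}

The subject of this paper is the formula which reduces the zeta-regularised
determinant of a Sturm-Liouville operator to the determinant of a finite matrix,
and the way in which it depends on the leading coefficient, or metric, $P(x)$.
For two self-adjoint systems $L_j=-d/dx\,(P\,d/dx)+R_j$, Kirsten and
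McKane~\cite{km04} obtained
\begin{equation}
\frac{\det L_1}{\det L_2}=\frac{\det[M+NY_1(1)]}{\det[M+NY_2(1)]}\,,
\label{KM}
\end{equation}
where $M$ and $N$ specify the boundary conditions and $Y_j$ is the fundamental
matrix of $L_jy=0$. They also gave a version with one zero mode removed. Their
metric is scalar, continuous and common to the two operators, and they list
single determinants among the open extensions. Here we treat a single operator,
under weaker assumptions on the coefficients. The answer contains a factor
which cancels in (\ref{KM}) and which equals one for smooth metrics.

Formula (\ref{KM}) descends from the work of Gel'fand and Yaglom~\cite{gy} and
Forman~\cite{for}. Single determinants of operators with smooth coefficients
were found by Burghelea, Friedlander and Kappeler~\cite{bfk91,bfk95} for
periodic and separated boundary conditions. Lesch and Tolksdorf~\cite{lt} showed
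that for general boundary conditions the determinant is a constant multiple of
$\det[M+NY(1)]$, but left open the explicit dependence of the constant on the
leading coefficient. The constant is known for Schr\"odinger operators on
graphs~\cite{fri,hkt} and for scalar Sturm-Liouville operators~\cite{gk,fgks}.
The formulae of Fucci, Gesztesy, Kirsten and Stanfill~\cite{fgks}, which are the
closest to ours, rest on a Liouville transformation. They require $PW$ and
$(PW)'/W$ to be absolutely continuous, $W$ being the weight. More recent work
deals with singular endpoints, where the zeta function can have unusual
singularities~\cite{fps24,fps26}, and with finitely many interfaces or point
interactions~\cite{fs}. The removal of a zero mode is treated
in~\cite{mt,km03,km04}, and that of several zero modes, for Schr\"odinger
systems with Dirichlet or twisted conditions, in~\cite{ffg}. None of these
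papers gives the determinant for a general continuous metric.

For self-adjoint second order systems we go beyond this work in three ways.
Firstly, we find the exact regularity needed: there is a necessary and
sufficient condition for the zeta function to continue to $\Re s>0$ with only
the Weyl pole, and another for the smooth formula to hold. Secondly, when the
coefficients have one-sided limits we evaluate the correction to that formula.
This is the main result, equation (\ref{result1}). Thirdly, we give the constant
of Lesch and Tolksdorf in closed form for a matrix metric and all self-adjoint
boundary conditions, and we remove any number of zero modes.

The method replaces the WKB expansion by an exact identity with a non-negative
remainder. For one component this remainder is, up to normalisation, the entropy
which Bessonov and Denisov~\cite{bd} introduced in Szeg\H{o} theory and
estimated from both sides in terms of the oscillation of the coefficients. We
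need a matrix version, and its exact average at high energy. The idea of
obtaining Sobolev norms by integrating the logarithm of a determinant over the
spectral parameter is used in~\cite{kvz}. An equivalence between trace
asymptotics and Sobolev regularity was proved for potentials in~\cite{sz}.

The paper is arranged as follows. Section~\ref{single} derives the results for
an operator without zero modes, and Section~\ref{zero} lifts that restriction.
In Section~\ref{examples} the correction is evaluated for several classes of
metric, and Section~\ref{conclusion} is a summary. The estimates are in three
appendices. Appendix~\ref{appA} deals with the boundary conditions and the
potential, Appendix~\ref{appB} bounds the remainder from both sides, and
Appendix~\ref{appC} computes its average.

\section{Single determinants}
\label{single}

We consider the operator
\begin{equation}
L=W(x)^{-1}\left[-\frac{d}{dx}\left(P(x)\frac{d}{dx}\right)+R(x)\right]
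\label{op}
\end{equation}
on $[0,1]$, with the scalar product $\langle f|g\rangle=\int_0^1f^*Wg\,dx$,
where $*$ denotes the conjugate transpose. The coefficients are measurable
Hermitian $r\times r$ matrices. Our standing assumption is that, for some
constant $\kappa$,
\begin{equation}
\kappa^{-1}I_r\le P(x),\,W(x)\le\kappa I_r\,,\qquad \int_0^1|R(x)|\,dx<\infty\,.
\label{hyp}
\end{equation}
Any further regularity will be stated where it is used. A function is called
\emph{regulated} if it has one-sided limits at every point; continuous functions
and functions of bounded variation are regulated. We write $|\cdot|$ for the
Euclidean norm of a vector or matrix and $\|\cdot\|$ for the $L^2$ norm without
weight. The letter $C$ stands for positive constants which do not depend on the
variables $x$, $h$, $k$ and $s$.

With $v=Pu'$, the equation $Lu=\lambda u$ becomes
\begin{equation}
\frac{d}{dx}\binom uv=D_\lambda\binom uv,\qquad
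D_\lambda=\begin{pmatrix}0&P^{-1}\\ R-\lambda W&0\end{pmatrix}.
\label{first}
\end{equation}
Let $E_\lambda(x)$ be the fundamental matrix with $E_\lambda(0)=I_{2r}$, and let
$Y(x)=E_0(x)$. The boundary conditions are
\begin{equation}
M\binom{u(0)}{v(0)}+N\binom{u(1)}{v(1)}=0\,,
\label{bc}
\end{equation}
where the $2r\times2r$ matrices $M$ and $N$ satisfy
\begin{equation}
\rank(M,N)=2r\,,\qquad MJM^*=NJN^*,\qquad
J=\begin{pmatrix}0&I_r\\-I_r&0\end{pmatrix}.
\label{sa}
\end{equation}
These are all the self-adjoint boundary conditions~\cite{wei}.

The eigenvalues $\lambda_j$ are the zeros of the entire function
\[
F(\lambda)=\det[M+NE_\lambda(1)]\,.
\]
The order of each zero is the multiplicity of the eigenvalue; a proof of this
standard fact is included in Section~\ref{zero}. If $v$ is divided by
$|\lambda|^{1/2}$ in (\ref{first}), Gronwall's inequality shows that $F$ has
order at most $1/2$. In this section we suppose that $F(0)\ne0$. Hadamard's
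theorem then gives
\begin{equation}
F(\lambda)=F(0)\prod_j(1-\lambda/\lambda_j)\,,
\label{had}
\end{equation}
and $\zeta_L(s)=\sum_j\lambda_j^{-s}$ converges for $\Re s>1/2$. For a negative
eigenvalue we put $\lambda^{-s}=e^{i\pi s}|\lambda|^{-s}$. As usual
$\det L=\exp(-\zeta_L'(0))$. We take $\zeta_L(0)$ and $\zeta_L'(0)$ to be the
limit and the derivative from the right, along the real axis, of the continued
function. This agrees with the usual definition when $\zeta_L$ is holomorphic at
the origin.

Three quantities will appear in the answer. The first is the \emph{impedance}
\begin{equation}
Z=P^{1/2}\left(P^{-1/2}WP^{-1/2}\right)^{1/2}P^{1/2},\qquad ZP^{-1}Z=W\,,
\label{Z}
\end{equation}
which reduces to $P^{1/2}$ when $W=I_r$. It is the geometric mean of $P$ and
$W$, and so is monotone in each of them~\cite[Ch.~4]{bha}. In particular
$\kappa^{-1}I_r\le Z\le\kappa I_r$. We also put $T=\int_0^1\tr(P^{-1}Z)\,dx$.

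The second measures the roughness of $Z$. For positive matrices let
\begin{equation}
S(X,X')=\ln\det\frac{X+X'}{2}-\frac12\ln\det X-\frac12\ln\det X'
=\sum_{i=1}^r\ln\cosh\frac{\tau_i}{2}\,,
\label{S}
\end{equation}
where $e^{\tau_i}$ are the eigenvalues of $X^{-1}X'$. This function is known as
the S-divergence~\cite{sra}. For $s\ge0$ define
\begin{equation}
G(s)=\iint_{0<x<y<1}\frac{S(Z(x),Z(y))}{(y-x)^{2-2s}}\,dx\,dy\,,\qquad
\sigma=\inf\{s>0:G(s)<\infty\}\,.
\label{G}
\end{equation}
Clearly $0\le\sigma\le1/2$. By the last form in (\ref{S}), $S(Z(x),Z(y))$ lies
between two positive multiples of $|Z(x)-Z(y)|^2$. So for $s<1/2$, $G(s)$ is
finite exactly when $Z$ belongs to the Sobolev space $H^{1/2-s}$. We shall
sometimes write
\begin{equation}
G(s)=\int_0^1h^{2s-1}Q(h)\,dh\,,\qquad
Q(h)=\frac1h\int_0^{1-h}S(Z(x),Z(x+h))\,dx\,.
\label{Q}
\end{equation}

The third involves only the boundary. Split $M=(M_1,M_2)$ and $N=(N_1,N_2)$ into
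$2r\times r$ blocks, and put
\begin{equation}
A=(M_1,N_1)\,,\qquad B=(-M_2,N_2)\,,\qquad\rho=\rank B\,.
\label{AB}
\end{equation}
If $P$ and $W$ have limits at the two endpoints, let $\cZ=\diag(Z(0+),Z(1-))$.
In Appendix~\ref{appA} we show that $\det(A+kB\cZ)$ is a polynomial in $k$ of
degree exactly $\rho$. Denoting its leading coefficient by $c_\rho$, we define
\begin{equation}
\cC=\frac{2^r\sqrt{\det Z(0+)\,\det Z(1-)}}{c_\rho}\,.
\label{C}
\end{equation}

We now turn to the behaviour of $F(-k^2)$ for large positive $k$. Put $R=0$ for
the moment. On an interval $[a,b]\subset[0,1]$, let $U$ be the $r\times r$
solution of $(PU')'=k^2WU$ with $U(a)=I_r$ and $(PU')(a)=k\,m(a)$. Here
$m(a)=Z(a+)$ if $P$ and $W$ have limits from the right at $a$, and $m(a)=I_r$
otherwise. The matrix
\[
(U^*PU')(x)=k\,m(a)+\int_a^x\left(U'^*PU'+k^2U^*WU\right)dy
\]
is positive definite. Therefore $U$ is invertible, and $m=k^{-1}PU'U^{-1}$ is a
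positive definite solution of the Riccati equation
\begin{equation}
m'=k\,(W-mP^{-1}m)\,.
\label{ric}
\end{equation}
We have $(\ln\det U)'=k\tr(P^{-1}m)$ and
$(\ln\det m)'=k\tr(Wm^{-1}-P^{-1}m)$. Hence
\[
\left(\ln\det U+\tfrac12\ln\det m\right)'=\frac k2\tr\left(P^{-1}m+Wm^{-1}\right)
=k\tr(P^{-1}Z)+e\,,
\]
where, on completing the square with the help of (\ref{Z}),
\begin{equation}
e=\frac k2\tr\left[(m-Z)P^{-1}(m-Z)m^{-1}\right]\ge0\,.
\label{e}
\end{equation}
Integration gives the exact identity
\begin{equation}
\ln\det U(b)+\frac12\ln\frac{\det m(b)}{\det m(a)}
=k\int_a^b\tr(P^{-1}Z)\,dx+\cK_{[a,b]}(k)\,,\qquad
\cK_{[a,b]}=\int_a^be\,dx\,.
\label{exact}
\end{equation}
No coefficient has been differentiated and no matrix has been diagonalised. We
call $\cK=\cK_{[0,1]}$ the \emph{remainder}. It is a continuous, non-negative
function of $k$ which depends only on $P$ and $W$.

The potential and the boundary conditions are restored in Appendix~\ref{appA}.
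The outcome is that, for large $k$,
\begin{equation}
F(-k^2)=\gamma\,k^{\rho-r}\exp\left[kT+\cK(k)+\beta(k)\right].
\label{Fasym}
\end{equation}
The constant $\gamma\neq0$ depends only on $M$ and $N$. The function $\beta$ is
real and bounded, and a change of $R$ changes it by $O(1/k)$. If $P$ and $W$
have limits at the endpoints, then $\gamma e^{\beta(k)}\to1/\cC$.

In particular the number $\nu$ of negative eigenvalues is finite. Let
$\Phi(k)=\sum_{\lambda_j>0}\ln(1+k^2/\lambda_j)$. By (\ref{had}) and
(\ref{Fasym}),
\begin{equation}
\Phi(k)=kT+(\rho-r-2\nu)\ln k+\cK(k)+\tilde\beta(k)\,,\qquad k\ge1\,,
\label{Phi}
\end{equation}
where $\tilde\beta$ is real, continuous and bounded, and for large $k$
\begin{equation}
e^{\tilde\beta(k)}=\left(1+O(k^{-2})\right)\frac{\gamma e^{\beta(k)}}{F(0)}
\prod_{\lambda_j<0}\lambda_j\,.
\label{betatilde}
\end{equation}
For $\lambda>0$ and $0<\Re s<1$ one has
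$2s\int_0^\infty k^{-2s-1}\ln(1+k^2/\lambda)\,dk=\pi\lambda^{-s}/\sin\pi s$. We
sum this over the positive eigenvalues and use (\ref{Phi}). For $1/2<\Re s<1$
the result is
\begin{align}
\zeta_L(s)=\sum_{\lambda_j<0}\lambda_j^{-s}+\frac{\sin\pi s}{\pi}
\bigg[&\frac{2sT}{2s-1}+\frac{\rho-r-2\nu}{2s}+2s\int_0^1k^{-2s-1}\Phi\,dk
\nonumber\\
&+2s\int_1^\infty k^{-2s-1}\tilde\beta\,dk+H(s)\bigg],
\label{zeta}
\end{align}
where
\begin{equation}
H(s)=2s\int_1^\infty k^{-2s-1}\cK(k)\,dk\,.
\label{H}
\end{equation}
Since $\Phi=O(k^2)$ as $k\to0$, the terms other than $H$ are holomorphic for
$0<\Re s<1$, apart from the Weyl pole $T/[\pi(2s-1)]$.

It remains to understand $H$. In Appendix~\ref{appB} we prove that $\cK(k)=o(k)$
and that
\begin{equation}
C^{-1}sG(s)\le H(s)\le CsG(s)+C\,,\qquad 0<s\le3/4\,.
\label{twosided}
\end{equation}
If $P$ and $W$ have limits at $x=0$, the final $C$ may be replaced by a term
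which tends to zero with $s$. In Appendix~\ref{appC} we prove that, if $P$ and
$W$ are regulated and $\sigma=0$,
\begin{equation}
H(s)=(1+o(1))\,2sG(s)+o(1)\,,\qquad s\downarrow0\,.
\label{sharp}
\end{equation}

By (\ref{twosided}), $H$ is holomorphic for $\Re s>\sigma$, and if $\sigma>0$
then $\sigma$ is the abscissa of convergence of (\ref{H}). Landau's theorem
states that the Laplace transform of a non-negative function is singular at the
real point on its line of convergence~\cite[Ch.~II, \S5]{wid}. Since $\cK\ge0$,
it applies in the variable $\ln k$, and $H$ is singular at $\sigma$. This
singularity cannot be a pole if $G(\sigma)<\infty$, for then $H$ stays bounded
as $s\downarrow\sigma$. Nor can it be a pole if $\sigma=1/2$, because
$\cK=o(k)$ gives $(2s-1)H(s)\to0$ as $s\downarrow1/2$.

If $\sigma=0$ we may let $s\downarrow0$ in (\ref{zeta}). Here and later we use
the elementary fact that, for a bounded function $\psi$ with a limit at infinity,
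\begin{equation}
\lim_{s\downarrow0}\,2s\int_1^\infty k^{-2s-1}\psi(k)\,dk=\psi(\infty)\,.
\label{abel}
\end{equation}
When $P$ and $W$ have limits at the endpoints, (\ref{betatilde}) gives
$\tilde\beta(\infty)=\sum_{\lambda_j<0}\ln\lambda_j-\ln[\cC F(0)]$, for a
suitable branch of the last logarithm. The negative eigenvalues then drop out of
(\ref{zeta}), leaving
\[
\zeta_L(s)=\frac{\rho-r}{2}-s\ln[\cC F(0)]+\frac{\sin\pi s}{\pi}H(s)+o(s)\,.
\]
Inserting (\ref{twosided}) and (\ref{sharp}), we have proved the following for
every operator which satisfies (\ref{hyp}) and (\ref{sa}) and has no zero mode.

\begin{itemize}
\item[(i)] The function $\zeta_L(s)-T/[\pi(2s-1)]$ continues holomorphically to
$\Re s>\sigma$. If $\sigma>0$ it is singular at $s=\sigma$, and the singularity
is not a pole if $\sigma=1/2$ or $G(\sigma)<\infty$. Thus $\zeta_L$ continues to
$\Re s>0$ with only a pole at $s=1/2$ if and only if $Z\in H^\alpha$ for every
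$\alpha<1/2$.

\item[(ii)] Suppose that $\sigma=0$ and that $P$ and $W$ have limits at the
endpoints. Then, as $s\downarrow0$,
\begin{equation}
\zeta_L(s)=\frac{\rho-r}{2}-s\ln\left(\cC\det[M+NY(1)]\right)
+2s^2\vartheta(s)G(s)+o(s)\,,
\label{master}
\end{equation}
where $\vartheta(s)$ lies between two positive constants. Consequently the pair
of formulae
\begin{equation}
\zeta_L(0)=\frac{\rho-r}{2}\,,\qquad\det L=\cC\det[M+NY(1)]
\label{classical}
\end{equation}
holds if and only if $sG(s)\to0$.

\item[(iii)] If in addition $P$ and $W$ are regulated, then (\ref{master}) holds
with $\vartheta(s)\to1$. Consequently $\det L$ exists, with
$\zeta_L(0)=(\rho-r)/2$, if and only if the limit
\begin{equation}
\cA=\lim_{s\downarrow0}\,2s\iint_{0<x<y<1}
\frac{S(Z(x),Z(y))}{(y-x)^{2-2s}}\,dx\,dy
\label{anomaly}
\end{equation}
exists and is finite. In that case
\begin{equation}
\det L=e^{-\cA}\,\frac{2^r\sqrt{\det Z(0+)\,\det Z(1-)}}{c_\rho}\,
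\det[M+NY(1)]\,.
\label{result1}
\end{equation}
\end{itemize}

We call $\cA$ the \emph{anomaly}. It is non-negative, and it is independent of
the potential and of the boundary conditions. Dividing two copies of
(\ref{result1}) gives the ratio of determinants for operators with different
metrics, weights and boundary conditions.

Suppose instead that $L_1$ and $L_2$ differ only in their potentials. Then $T$
and $H$ cancel when the two copies of (\ref{zeta}) are subtracted. By
(\ref{betatilde}), $\tilde\beta_1-\tilde\beta_2$ is a constant plus $O(1/k)$, so
its contribution to the square bracket is that constant plus $2s$ times a
function holomorphic for $\Re s>-1/2$. Differentiating at $s=0$ we obtain one
further statement.

\begin{itemize}
\item[(iv)] If $L_1$ and $L_2$ have the same $P$, $W$, $M$ and $N$, then
$\zeta_{L_1}-\zeta_{L_2}$ is holomorphic for $\Re s>-1/2$, and
$\exp[-(\zeta_{L_1}-\zeta_{L_2})'(0)]=F_1(0)/F_2(0)$.
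\end{itemize}

So (\ref{KM}) holds for matrix coefficients under (\ref{hyp}) alone, even when
neither determinant exists separately.

\section{Determinants with several zero modes removed}
\label{zero}

Let $L$ now have exactly $n$ independent zero modes $y_1,\dots,y_n$, with any
normalisation. They are omitted from $\zeta_L$, and the resulting determinant is
written $\det'L$. Following~\cite{km04}, we work with
$f(\lambda)=F(\lambda)/(-\lambda)^n$. We have to show that $f$ is regular and
non-zero at the origin, and to find its value there.

Put $\cM(\lambda)=M+NE_\lambda(1)$, and abbreviate $Y(1)$ to $Y$. Let $\Xi$ be
the $2r\times n$ matrix whose columns are the initial data
$(y_i(0),(Py_i')(0))$. These columns form a basis of the kernel of $\cM(0)$.

By (\ref{sa}), the map $w\mapsto(JM^*w,-JN^*w)$ is injective and takes values in
the $2r$-dimensional space of boundary data allowed by (\ref{bc}). It is
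therefore onto that space. Hence there is a unique $2r\times n$ matrix $\Omega$,
of rank $n$, with $M^*\Omega=-J\Xi$ and $N^*\Omega=JY\Xi$. Explicitly,
\begin{equation}
\Omega=(MM^*+NN^*)^{-1}(NJY-MJ)\,\Xi\,.
\label{Omega}
\end{equation}
Since $JD_0$ is Hermitian, $Y(x)^*JY(x)=J$. It follows that
$\cM(0)^*\Omega=0$. Variation of constants in (\ref{first}), together with
$Y(x)^{-1}=-JY(x)^*J$, gives
\[
\cM'(0)=NYJ\int_0^1Y(x)^*\diag(W(x),0)\,Y(x)\,dx\,.
\]
Now $\Omega^*NYJ=\Xi^*Y^*J^*YJ=\Xi^*$. Therefore $\Omega^*\cM'(0)\Xi$ is the
Gram matrix $\Gamma=(\langle y_i|y_j\rangle)$.

Complete $\Xi$ and $\Omega$ to invertible matrices $\hat\Xi$ and $\hat\Omega$,
in each case by adding columns orthogonal to those already present. Then
\[
\hat\Omega^*\cM(\lambda)\hat\Xi=
\begin{pmatrix}\lambda\Gamma+O(\lambda^2)&O(\lambda)\\
O(\lambda)&\cM_1+O(\lambda)\end{pmatrix},
\]
\[
\hat\Omega^*\left(\cM(0)-\Omega\Xi^*\right)\hat\Xi=
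\begin{pmatrix}-\Omega^*\Omega\,\Xi^*\Xi&0\\0&\cM_1\end{pmatrix},
\]
where $\cM_1$ is invertible because $\cM(0)$ has rank $2r-n$. Taking the ratio
of the two determinants, we find
\begin{equation}
f(0)=\frac{\det(\langle y_i|y_j\rangle)\,\det[M+NY(1)-\Omega\Xi^*]}
{\det(\Omega^*\Omega)\,\det(\Xi^*\Xi)}\ne0\,.
\label{f0}
\end{equation}
This calculation used only (\ref{first})--(\ref{sa}). Applied with
$R-\lambda_jW$ in place of $R$, it proves the statement about multiplicities
made in Section~\ref{single}.

The function $f$ has the product representation (\ref{had}) over the non-zero
eigenvalues, and it satisfies (\ref{Fasym}) with $k^{\rho-r-2n}$ in place of
$k^{\rho-r}$. Nothing else about $F$ was used. So (i)--(iv) remain true when
$\det[M+NY(1)]$ is replaced by $f(0)$ and $(\rho-r)/2$ by $(\rho-r)/2-n$; in
(iv) the two operators may have different numbers of zero modes. In particular,
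for regulated $P$ and $W$ with a finite anomaly,
\begin{equation}
{\det}'L=e^{-\cA}\,\cC\;
\frac{\det(\langle y_i|y_j\rangle)\,\det[M+NY(1)-\Omega\Xi^*]}
{\det(\Omega^*\Omega)\,\det(\Xi^*\Xi)}\,.
\label{result2}
\end{equation}

\section{The anomaly for particular metrics}
\label{examples}

In this section $P$ and $W$ are regulated. By (\ref{Q}) and (\ref{abel}), with
$k=1/h$, we have $\sigma=0$ and $\cA=\lim_{h\to0}Q(h)$ whenever the latter limit
exists and is finite.

We begin with metrics for which there is no anomaly. If $Z\in H^{1/2}$, then
$G(s)\le G(0)<\infty$ and (\ref{classical}) holds. This is so when $P$ and $W$
are H\"older continuous with an exponent $\alpha\in(1/2,1]$. In that case
Appendices \ref{appA} and \ref{appB} also give
$\beta(k)-\beta(\infty)=O(k^{-\alpha/2})$ and $\cK(k)=O(k^{1-2\alpha})$. By
(\ref{zeta}), $\zeta_L$ is then holomorphic in a full neighbourhood of the
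origin.

Next suppose that $Z$ has finite $p$-variation for some $p<2$. This means that
the sums $\sum_i|Z(t_{i+1})-Z(t_i)|^p$ over increasing sequences have a finite
supremum $V$. Averaging over the position of a grid of spacing $h$ gives
$h^{-1}\int_0^{1-h}|Z(x+h)-Z(x)|^p\,dx\le V$. Divide $[0,1]$ at finitely many
points $x_j$, so that $Z$ oscillates by at most $\varepsilon$ on each open
interval. Pairs $x,x+h$ in the same interval contribute at most
$C\varepsilon^{2-p}V$ to $Q(h)$, and the sum of $S$ over the jumps inside the
intervals has the same bound. The contribution of the other pairs tends to
$\sum_jS(Z(x_j-),Z(x_j+))$. Since $\varepsilon$ is arbitrary,
\begin{equation}
e^{-\cA}=\prod_{0<x<1}\frac{2^r\sqrt{\det Z(x-)\det Z(x+)}}{\det[Z(x-)+Z(x+)]}\,.
\label{jumps}
\end{equation}
The jumps may be dense. As a check, take $r=1$, $R=0$, and $P=W$ equal to $Z_1$
on the left half of the interval and to $Z_2$ on the right half. For the
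conditions $u(0)=0$, $u(1)=0$ we have $\rho=0$, $c_\rho=1$ and
$F(\lambda)=\frac12(Z_1^{-1}+Z_2^{-1})\sin\sqrt\lambda/\sqrt\lambda$. The
eigenvalues are $\pi^2j^2$, so the determinant must be $2$, and this is what
(\ref{result1}) and (\ref{jumps}) give.

The constant $\cC$ is consistent with (\ref{jumps}). For the twisted conditions
$M=-\diag(O,O)$, $N=I_{2r}$, with $O$ unitary, one finds $\rho=r$ and
$c_\rho=\det(-O)\det[OZ(0+)O^*+Z(1-)]$. Hence
\[
\cC=\det(-O)^{-1}\exp\left[-S(OZ(0+)O^*,Z(1-))\right],
\]
and a mismatch between the two ends counts as one more jump.

A continuous metric can also have an anomaly. Take $r=1$, $W=1$ and
\[
P=e^{2\phi},\qquad\phi(x)=\sum_{j\ge1}a_j\cos(2\pi2^jx)\,,
\]
with real $a_j$ and $\sum|a_j|<\infty$. If $a_j=O(2^{-\alpha j})$ with
$0<\alpha<1$, splitting the sum at $2^j=1/h$ shows that $P$ is H\"older
continuous with exponent $\alpha$. Here $Z=e^\phi$. By (\ref{S}), the uniform
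continuity of $\phi$ and Parseval's identity,
\[
Q(h)=\frac{1+o(1)}{8h}\sum_ja_j^2\left(1-\cos(2\pi2^jh)\right)+o(1)\,,\qquad h\to0\,.
\]
For $s<1/2$, the integral $\int_0^\infty h^{2s-2}(1-\cos th)\,dh$ is $t^{1-2s}$
times a positive number which tends to $\pi/2$ as $s\downarrow0$. The range
$h>1$ contributes at most $2/(1-2s)$. So for $0<s<1/2$, $G(s)$ is finite exactly
when $\sum_j2^{j(1-2s)}a_j^2$ is, and if $\sigma=0$ then
\begin{equation}
2sG(s)=(1+o(1))\,\frac{\pi^2s}{4}\sum_j2^{j(1-2s)}a_j^2+o(1)\,.
\label{lac}
\end{equation}
Three choices show that the H\"older exponent $1/2$ is the exact threshold.
\begin{itemize}
\item[(a)] If $a_j=g\,2^{-j/2}$, the metric has exponent $1/2$ and
$\cA=\pi^2g^2/(8\ln2)$. The determinant exists, but (\ref{classical}) is false
for $g\neq0$.

\item[(b)] Let $a_j$ be alternately $2^{-j/2}$ and $0$ on the blocks
$j_i\le j<j_{i+1}$, where $j_{i+1}/j_i\to\infty$. The exponent is again $1/2$.
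The right-hand side of (\ref{lac}) is bounded, but along $s=(j_ij_{i+1})^{-1/2}$
it approaches $\pi^2/(8\ln2)$ and $0$ in turn. So $\zeta_L(0)$ exists and
$\zeta_L'(0)$ does not.

\item[(c)] If $a_j=j^{-1}2^{-\alpha j}$ with $0<\alpha<1/2$, then
$\sigma=1/2-\alpha$ and $G(\sigma)<\infty$. By (i), $\zeta_L$ has no meromorphic
continuation to $\Re s>0$.
\end{itemize}

Finally take $r=1$, $W=1$ and $P=e^{g\omega(x)}$, where $\omega$ is a standard
Brownian motion. Then $Q(h)=(1+o(1))\,g^2V(h)/32$, with
$V(h)=h^{-1}\int_0^{1-h}(\omega(x+h)-\omega(x))^2dx$. It is known that
$V(h)\to1$ almost surely~\cite{wsc}, and the argument is short. The mean of
$V(h)$ is $1-h$ and its variance is at most $4h$, so the Borel-Cantelli lemma
gives convergence along $h_j=j^{-2}$. For $h_{j+1}\le h\le h_j$, H\"older
continuity with exponent $2/5$ shows that the increments over $h$ and over $h_j$
differ by $O(j^{-6/5})=o(h^{1/2})$, which gives the full limit. Thus
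$\cA=g^2/32$, which is one eighth of the quadratic variation of $\ln Z$. For
Dirichlet conditions and $R=0$ we obtain, almost surely,
\begin{equation}
\det L=2\exp\left(\frac{g\,\omega(1)}{4}-\frac{g^2}{32}\right)
\int_0^1e^{-g\omega(x)}\,dx\,.
\end{equation}
The anomaly replaces the factor $P(1)^{1/4}$ of the smooth formula by its
Wick-ordered form.

\section{Conclusion}
\label{conclusion}

The principal results are the expansion (\ref{master}) and the formulae
(\ref{result1}) and (\ref{result2}) which follow from it. The determinant is a
product of three factors. One comes from the solutions of the homogeneous
equation. One comes from the boundary conditions and the impedance at the
endpoints. The third, $e^{-\cA}$, comes from the behaviour of the impedance at
short distances. Only the first survives in the ratio (\ref{KM}).

For one component the bounds (\ref{hyp}) can be relaxed. Let $P$ and $W$ be
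positive almost everywhere, with $1/P$, $W$ and $R$ integrable. The change of
variable $t=T^{-1}\int_0^x\sqrt{W/P}$ preserves $u$, $v$, the spectrum and the
integrability of the potential, and it turns the metric and weight into $Z/T$
and $TZ$. It is therefore enough that $Z=\sqrt{PW}$ be bounded above and away
from zero, provided that regularity and $G$ refer to $Z$ as a function of $t$.
With (\ref{jumps}), this covers the operators whose determinants are computed
in~\cite{fgks}.

Some questions remain. If $\sigma>0$ and the singularity at $\sigma$ happens to
be a pole, it may be possible to continue $\zeta_L$ past it, and we have not
studied the determinant defined in that way. For coefficients which are not
regulated we have found the correction only up to constant factors. Operators of
higher order and problems which are not self-adjoint, both treated in~\cite{lt}
for smooth coefficients, would need a substitute for the positivity in
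(\ref{e}).

\newpage
\appendix
\numberwithin{equation}{section}

\section{Boundary conditions and the potential}
\label{appA}

This appendix proves (\ref{Fasym}). For $[a,b]\subset[0,1]$, let $E_{ij}[a,b]$
be the $r\times r$ blocks of the matrix which propagates solutions of
(\ref{first}) from $a$ to $b$ at $\lambda=-k^2$. For $u\in H^1(a,b)$ let
\[
q[u]=\int_a^b\left(u'^*Pu'+u^*(k^2W+R)u\right)dx\,.
\]
A superscript $0$ means that $R$ is set to zero, and an interval which is not
shown is $[0,1]$. If $k(b-a)\ge1$, then
\begin{equation}
\sup|u|^2\le k\|u\|^2+2\|u\|\,\|u'\|\le\frac{2\kappa}{k}\,q^0[u]\,.
\label{sob}
\end{equation}
On $[0,1]$ this gives $|q-q^0|\le(C/k)\,q^0$, and we take $k$ so large that
$C/k\le1/2$. There are four steps.

\begin{itemize}
\item[1.] \emph{The Dirichlet-to-Neumann matrix.}

A function which vanishes at $a$ and $b$ can be extended by zero, so $q$ is
positive definite on such functions. Hence $E_{12}[a,b]$ is invertible, and
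there is a matrix $\Lambda[a,b]$ which sends $(u(a),u(b))$ to $(-v(a),v(b))$ for
every solution. Its diagonal blocks are $\Lambda_-=E_{12}^{-1}E_{11}$ and
$\Lambda_+=E_{22}E_{12}^{-1}$. Integration by parts shows that it is Hermitian
and that
\begin{equation}
\xi^*\Lambda[a,b]\,\xi=\min\{q[u]:(u(a),u(b))=\xi\}\,.
\label{min}
\end{equation}
On $[0,1]$ it follows that
\begin{equation}
(1-C/k)\Lambda^0\le\Lambda\le(1+C/k)\Lambda^0,\qquad
C^{-1}kI_{2r}\le\Lambda^0\le CkI_{2r}\,.
\label{Lbounds}
\end{equation}
The lower bound on $\Lambda^0$ comes from (\ref{sob}). The upper bound comes
from a trial function which falls linearly to zero within a distance $1/k$ of
each end.

Suppose that $P$ and $W$ have limits at $a+$ and $b-$. We claim that
\begin{equation}
k^{-1}\Lambda^0[a,b]\to\diag(Z(a+),Z(b-))\,,\qquad k\to\infty\,.
\label{Llimit}
\end{equation}
First take constant coefficients $P_0$, $W_0$, with impedance $Z_0$, on an
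interval of length $\eta$, and prescribe $u=\xi$ at one end. Since
$(P_0^{-1}Z_0)^2=P_0^{-1}W_0$, the minimum of $q^0$ is
$k\,\xi^*Z_0\tanh(k\eta P_0^{-1}Z_0)\xi$ if the other end is free. If $u$
vanishes at the other end, $\tanh$ is replaced by $\coth$. Now choose $\eta$ so
that $P$ and $W$ are within a factor $1+\varepsilon$ of their limits on
$(a,a+\eta)$ and $(b-\eta,b)$. Discarding the middle of the interval gives a
lower bound in (\ref{min}), and making $u$ vanish there gives an upper bound.
The error in (\ref{Llimit}) is therefore $O(\varepsilon+e^{-k\eta/C})$, which
proves the claim. For coefficients with H\"older exponent $\alpha$, the choice
$\eta=k^{-1/2}$ makes the error $O(k^{-\alpha/2})$.

\item[2.] \emph{The potential.}

Multiplying the propagators of adjacent intervals gives, for $a<x<b$,
\begin{equation}
E_{12}[a,b]=E_{12}[x,b]\left(\Lambda_-[x,b]+\Lambda_+[a,x]\right)E_{12}[a,x]\,.
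\label{glue}
\end{equation}
Replace $R$ by $tR$ with $0\le t\le1$; the estimates above are uniform in $t$.
Variation of constants gives
$\partial_tE_{12}=\int_0^1E_{12}[x,1]R(x)E_{12}[0,x]\,dx$. So by (\ref{glue}),
\[
\partial_t\ln\det E_{12}=\int_0^1\tr\left[
\left(\Lambda_-[x,1]+\Lambda_+[0,x]\right)^{-1}R(x)\right]dx\,.
\]
By (\ref{min}), $\xi^*(\Lambda_-[x,1]+\Lambda_+[0,x])\xi$ is the minimum of $q$
on $[0,1]$ subject to $u(0)=u(1)=0$ and $u(x)=\xi$. By (\ref{sob}) it is at
least $k|\xi|^2/(4\kappa)$. The integral is therefore real and $O(1/k)$, and
\begin{equation}
\det E_{12}=(1+O(1/k))\det E^0_{12}\,.
\label{pot}
\end{equation}

\item[3.] \emph{The boundary conditions.}

From (\ref{AB}) and the definition of $\Lambda$,
\[
M+NE_{-k^2}(1)=(A+B\Lambda)\begin{pmatrix}I_r&0\\E_{11}&E_{12}\end{pmatrix}.
\]
Thus $F(-k^2)=\det(A+B\Lambda)\det E_{12}$, a factorisation familiar
from~\cite{for,fri,hkt}. The conditions (\ref{sa}) say that $\rank(A,B)=2r$ and
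that $AB^*$ is Hermitian. Choose $X$ invertible and $X'$ unitary so that
$XBX'=\diag(I_\rho,0)$. Since $XAB^*X^*$ is Hermitian, the lower left block of
$XAX'$ vanishes and its upper left block $\Theta$ is Hermitian. By the rank
condition its lower right block is invertible. Let $\Pi$ consist of the first
$\rho$ columns of $X'$. For every $2r\times2r$ matrix $\Lambda$ we then have
\begin{equation}
\det(A+B\Lambda)=\gamma\det(\Theta+\Pi^*\Lambda\Pi)\,,
\label{normal}
\end{equation}
with $\gamma\ne0$ depending only on $M$ and $N$. (An empty determinant is $1$.)
Putting $k\cZ$ in place of $\Lambda$ shows that $\det(A+kB\cZ)$ has degree
$\rho$ and that $c_\rho=\gamma\det(\Pi^*\cZ\Pi)$. Combining (\ref{Lbounds}),
(\ref{pot}) and (\ref{normal}), we obtain, with a real error term,
\begin{equation}
F(-k^2)=\gamma\,(1+O(1/k))\det(\Pi^*\Lambda^0\Pi)\det E_{12}^0\,.
\label{Ffact}
\end{equation}

\item[4.] \emph{The solution of the Riccati equation.}

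Integration by parts shows, as for (\ref{min}), that
\begin{equation}
k\,\xi^*m(x)\xi=\min\left\{k\,u(a)^*m(a)u(a)+q^0[u]:u(x)=\xi\right\},
\label{mmin}
\end{equation}
where $q^0$ is taken over $[a,x]$. So $m(x)$ is monotone, and homogeneous of
degree one, in the triple $(P,W,m(a))$. For a constant triple $(P_0,W_0,Z_0)$
the solution is $m=Z_0$. Hence, if the members of $(P,W,m(a))$ lie between
$\theta^{-1}$ and $\theta$ times those of such a triple,
\begin{equation}
\theta^{-1}Z_0\le m(x)\le\theta Z_0\,.
\label{comp}
\end{equation}
In particular $\kappa^{-1}I_r\le m\le\kappa I_r$ in all cases.

Since $U(b)=E^0_{12}\,(\Lambda^0_-+k\,m(a))$, equations (\ref{exact}) and
(\ref{Ffact}) give (\ref{Fasym}) with
\begin{equation}
\beta(k)=\ln\frac{\det(\Pi^*\Lambda^0\Pi/k)}{\det(\Lambda^0_-/k+m(0))}
+\frac12\ln\frac{\det m(0)}{\det m(1)}+O(1/k)\,.
\label{beta}
\end{equation}
This is bounded, and only its last term depends on $R$.

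When $P$ and $W$ have limits at $a+$ and $b-$, equations (\ref{min}),
(\ref{Llimit}) and (\ref{mmin}) show that $m(b)\to Z(b-)$, with the same order
of error as in (\ref{Llimit}). On $[0,1]$, (\ref{beta}) then gives
$\gamma e^{\beta(k)}\to c_\rho/(2^r\sqrt{\det\cZ})=1/\cC$, as required. On a
general interval we obtain in the same way
\begin{align}
\ln\det E^0_{12}[a,b]={}&k\int_a^b\tr(P^{-1}Z)\,dx+\cK_{[a,b]}(k)-r\ln2k
\nonumber\\
&-\tfrac12\ln\det Z(a+)-\tfrac12\ln\det Z(b-)+o(1)\,.
\label{dir}
\end{align}
\end{itemize}

\section{Bounds on the remainder}
\label{appB}

Here we prove (\ref{twosided}), assuming only (\ref{hyp}). Let $k\ge1$ and
$\delta=m-Z$. The Riccati equation reads
\begin{equation}
m'=-k\left(\delta P^{-1}Z+ZP^{-1}\delta+\delta P^{-1}\delta\right).
\label{ricdelta}
\end{equation}
Since $m$, $P$ and $Z$ lie between $\kappa^{-1}I_r$ and $\kappa I_r$,
\begin{equation}
|m'|\le Ck|\delta|\,,\qquad C^{-1}k\|\delta\|^2\le\cK\le Ck\|\delta\|^2.
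\label{Kdelta}
\end{equation}
Put $\Delta(h)=\int_0^{1-h}|Z(x+h)-Z(x)|^2dx$. Then $G(s)$ lies between two
positive multiples of $\int_0^1h^{2s-2}\Delta(h)\,dh$.

For the lower bound, write $Z=m-\delta$. This gives
$\Delta(1/k)^{1/2}\le2\|\delta\|+k^{-1}\|m'\|\le C\|\delta\|$, and so
\begin{equation}
k\,\Delta(1/k)\le C\,\cK(k)\,.
\label{lower}
\end{equation}

For the upper bound we use $S$ as a Lyapunov function. With respect to the trace
pairing, its gradients are $S_1(X,X')=(X+X')^{-1}-\frac12X^{-1}$ and
$S_2(X,X')=S_1(X',X)$. They vanish when $X=X'$, and they are Lipschitz for
matrices between $\kappa^{-1}I_r$ and $\kappa I_r$. Equation (\ref{ric}) can
also be written
\[
m'=\frac k2\left[(Z+m)P^{-1}(Z-m)+(Z-m)P^{-1}(Z+m)\right],
\]
so that $\tr[(m+Z)^{-1}m']=k\tr[P^{-1}(Z-m)]$. Subtracting
$\frac12\tr(m^{-1}m')=\frac k2\tr(Wm^{-1}-P^{-1}m)$, we find
\begin{equation}
\tr[S_1(m,Z)\,m']=-e\,.
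\label{lyap}
\end{equation}
Extend $Z$ to $x<0$ by the constant $m(0)$, and let
$Z_k(x)=k\int_0^{1/k}Z(x-h)\,dh$. This function is Lipschitz, obeys the same
bounds as $Z$, and has $Z_k(0)=m(0)$. By (\ref{lyap}),
\begin{align*}
0\le S(m(1),Z_k(1))&=\int_0^1\tr\left[S_1(m,Z_k)m'+S_2(m,Z_k)Z_k'\right]dx\\
&\le-\cK+C\|Z-Z_k\|\,\|m'\|+C\left(\|\delta\|+\|Z-Z_k\|\right)\|Z_k'\|\,.
\end{align*}
Let $\Sigma=k\|Z-Z_k\|^2+k^{-1}\|Z_k'\|^2$. With (\ref{Kdelta}), the last
inequality gives $\cK\le C(\cK\Sigma)^{1/2}+C\Sigma$, and hence
$\cK\le C\Sigma$. Now $Z_k'(x)=k(Z(x)-Z(x-1/k))$, and
\begin{equation}
\int_0^1|Z(x)-Z(x-h)|^2dx=\Delta(h)+\int_0^h|Z(x)-m(0)|^2dx\le\Delta(h)+Ch\,.
\label{shift}
\end{equation}
Applying the Cauchy-Schwarz inequality to $Z-Z_k$, we arrive at
\begin{equation}
\cK(k)\le Ck\,\Delta(1/k)+Ck^2\int_0^{1/k}\Delta(h)\,dh+C\,.
\label{upper}
\end{equation}
Translations are continuous in $L^2$, so $\Delta(h)\to0$ and $\cK=o(k)$. If
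$m(0)=Z(0+)$, the term $Ch$ in (\ref{shift}) improves to $o(h)$, and the final
$C$ in (\ref{upper}) to $o(1)$. If the coefficients have H\"older exponent
$\alpha$, the left-hand side of (\ref{shift}) is $O(h^{2\alpha})$, and
$\cK=O(k^{1-2\alpha})$.

Finally, multiply (\ref{lower}) and (\ref{upper}) by $2sk^{-2s-1}$ and integrate
over $k>1$. For $0<s<1$,
\[
\int_1^\infty k^{-2s}\Delta(1/k)\,dk=\int_0^1h^{2s-2}\Delta(h)\,dh\,,
\]
\[
\int_1^\infty k^{1-2s}\int_0^{1/k}\Delta(h)\,dh\,dk
\le\frac{1}{2-2s}\int_0^1h^{2s-2}\Delta(h)\,dh\,.
\]
This proves (\ref{twosided}). The improvement stated after it follows from
(\ref{abel}).

\section{The average of the remainder}
\label{appC}

In this appendix $P$ and $W$ are regulated and $\sigma=0$, and we prove
(\ref{sharp}). Fix a small $\varepsilon>0$. By compactness there are points
$0=x_0<\dots<x_l=1$ such that, on each interval $(x_{j-1},x_j)$, both $P$ and
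$W$ are within a factor $1+\varepsilon$ of their limits at the left end. The
constants in terms $O(\varepsilon)$ below depend only on $\kappa$ and $r$. Terms
$o(1)$ refer to $k\to\infty$ or $s\downarrow0$ with the partition held fixed.

Let $\cK_j$ be the remainder of the $j$th interval and $H_j$ its transform
(\ref{H}). Let $G_j$ be the part of (\ref{G}) in which both $x$ and $y$ lie in
that interval. If we take determinants in (\ref{glue}) with $R=0$, and use
(\ref{Llimit}) and (\ref{dir}), we find
\[
\cK_{[a,b]}=\cK_{[a,x]}+\cK_{[x,b]}+S(Z(x-),Z(x+))+o(1)\,.
\]
Repeated use of this, followed by (\ref{abel}), gives
\begin{equation}
H(s)=\sum_{j=1}^lH_j(s)+\sum_{j=1}^{l-1}S(Z(x_j-),Z(x_j+))+o(1)\,.
\label{Hsplit}
\end{equation}
The pairs $x,x+h$ which lie in different intervals make a bounded contribution
to $Q(h)$, and as $h\to0$ it tends to the same sum over the points $x_j$. So
\begin{equation}
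2sG(s)=\sum_{j=1}^l2sG_j(s)+\sum_{j=1}^{l-1}S(Z(x_j-),Z(x_j+))+o(1)\,.
\label{Gsplit}
\end{equation}
It remains to compare $H_j$ with $2sG_j$.

Let $(a,b)$ be the $j$th interval, and let $P_0$ and $Z_0$ be the limits at
$a+$. By (\ref{comp}) and the monotonicity of the geometric mean, $m$ and $Z$
are both within a factor $1+\varepsilon$ of $Z_0$. On the real vector space of
Hermitian matrices define
\[
(X,X')=\tr(Z_0^{-1}XZ_0^{-1}X')\,,\qquad\cL X=XP_0^{-1}Z_0+Z_0P_0^{-1}X\,.
\]
Then $(X,\cL X')=\tr(XZ_0^{-1}X'P_0^{-1})+\tr(X'Z_0^{-1}XP_0^{-1})$. So $\cL$ is
symmetric, and its eigenvalues $\mu_i$ lie between positive constants which
depend only on $\kappa$. Equations (\ref{e}) and (\ref{ricdelta}) become
\[
\cK_j=(1+O(\varepsilon))\,\frac k4\int_a^b(\delta,\cL\delta)\,dx\,,\qquad
m'=-k\cL(m-Z)+k\,O(\varepsilon|\delta|)\,.
\]
Let $\tilde m$ solve the linear equation $\tilde m'=-k\cL(\tilde m-Z)$ with
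$\tilde m(a)=Z_0$. Then $m-\tilde m$ is the convolution of the term
$O(\varepsilon|\delta|)$ with $ke^{-kx\cL}$, whose $L^1$ norm on $x>0$ is
bounded independently of $k$. Young's inequality gives
$\|m-\tilde m\|=O(\varepsilon)\|\delta\|$. We may therefore replace $\delta$ by
$\tilde m-Z$ at the cost of another factor $1+O(\varepsilon)$. If $z_i$ and
$\tilde m_i$ are the components of $Z$ and $\tilde m$ in an orthonormal basis of
eigenvectors of $\cL$, then
\begin{equation}
\cK_j=(1+O(\varepsilon))\sum_i\frac{k\mu_i}{4}\int_a^b(\tilde m_i-z_i)^2dx\,.
\label{linear}
\end{equation}

Consider one component, drop its index, and put $p=k\mu$. Extend $z$ to the real
line by the constants $z(a+)$ and $z(b-)$, and extend $\tilde m$ by its
differential equation. Then
\[
\tilde m(x)-z(x)=\int_0^\infty pe^{-ph}\left(z(x-h)-z(x)\right)dh\,.
\]
Let $d(h)=\int_{-\infty}^\infty(z(x+h)-z(x))^2dx$. By polarisation, the $L^2$
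product of $z(\cdot-h)-z$ and $z(\cdot-h')-z$ is
$\frac12[d(h)+d(h')-d(|h-h'|)]$. If $h$ and $h'$ are independent and each has
the density $pe^{-ph}$, then $|h-h'|$ has that density too. Hence
\begin{equation}
\int_{-\infty}^\infty(\tilde m-z)^2dx=\frac12\int_0^\infty pe^{-ph}d(h)\,dh\,.
\label{filter}
\end{equation}
On the left, the range $x<a$ contributes nothing, and the range $x>b$
contributes $(\tilde m(b)-z(b-))^2/(2p)=o(1/p)$. On the right, the pairs which
straddle $a$ or $b$ contribute at most $Ch$ to $d(h)$, and $o(h)$ as $h\to0$.
Their share of the integral is thus also $o(1/p)$. Therefore
\begin{equation}
\frac p4\int_a^b(\tilde m-z)^2dx
=\frac18\iint_{a<x<y<b}p^2e^{-p(y-x)}(z(y)-z(x))^2\,dx\,dy+o(1)\,.
\label{scalar}
\end{equation}

We now multiply by $2sk^{-2s-1}$ and integrate over $k>1$. The integrand on the
right is non-negative, so the integration over $k$ may be done first. We have
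\[
2s\int_0^\infty k^{-2s-1}(k\mu)^2e^{-k\mu h}\,dk
=2s\,\mu^{2s}\,\Gamma(2-2s)\,h^{2s-2},
\]
and the range $k<1$ contributes $O(s)$, uniformly in $h$. The factor
$\mu^{2s}\Gamma(2-2s)$ tends to $1$, which is the reason why the anomaly depends
on $P$ and $W$ only through $Z$. Expanding the last form of (\ref{S}) shows
that, for $x$ and $y$ in $(a,b)$,
\[
\frac18\sum_i(z_i(y)-z_i(x))^2=(1+O(\varepsilon))\,S(Z(x),Z(y))\,.
\]
So (\ref{linear}), (\ref{scalar}) and (\ref{abel}) give, for small $s$,
\[
H_j(s)=(1+O(\varepsilon))\,2sG_j(s)+o(1)\,.
\]
Together with (\ref{Hsplit}) and (\ref{Gsplit}), this yields
\[
\limsup_{s\downarrow0}\frac{|H(s)-2sG(s)|}{1+2sG(s)}=O(\varepsilon)\,.
\]
The left-hand side does not depend on $\varepsilon$, so it vanishes. This is
(\ref{sharp}).

\end{document}
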